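\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[breaklinks,bookmarks=false]{hyperref}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\sys}{\mathcal{C}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\eg}{\mathrm{eg}}
\newcommand{\crs}{\mathrm{cr}}

\title{Commutator length and quadratic equations\\ with $k$ variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\institute{}

\maketitle

\begin{abstract}
We study the problem of computing the commutator length of a word in a free group, and more generally of deciding whether a quadratic equation over a free group has a solution. Both problems are NP-complete, and in the known algorithms the degree of the polynomial grows with the number of variables. We show that both are fixed-parameter tractable. Our deterministic algorithm decides a quadratic equation of length $n$ with $k$ variables in $k^{\bigo(k)}n$ time, and computes the commutator length $g$ of a word of length $n$ in $(2g)^{\bigo(g)}n$ time. It also computes the block interchange and the double-cut-and-join distances in the presence of repeated letters.
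\end{abstract}

\section{Introduction}

The \emph{commutator length} $\cl(w)$ of an element $w$ of a free group is the smallest $g$ for which $w=[x_1,y_1]\cdots[x_g,y_g]$ has a solution. This is the basic example of a \emph{quadratic equation}, that is, one in which every variable occurs twice. Such equations are really questions about strings. We write the coefficients around polygons and glue the sides in pairs according to their letters. The equation has a solution exactly when some gluing produces a surface of small enough genus~\cite{Culler,Olshanskii}. The difficulty is that a letter may have many copies, and we have to decide which copy goes with which.

Wicks~\cite{Wicks} characterized the words with $\cl(w)=1$, and algorithms for the general case were given in~\cite{GoldsteinTurner,Culler,Bardakov}. For a fixed number of variables, quadratic equations can be solved in polynomial time~\cite{Olshanskii}. When this number is part of the input the problem is NP-complete~\cite{KLMT}, and Heuer~\cite{Heuer} proved the same for commutator length alone. (Its stable version is computable in polynomial time~\cite{Calegari}, but does not determine $\cl(w)$.) For a word of length $n$ with $\cl(w)=g$, Bartholdi, Fialkovski and Ivanov~\cite{BFI} gave an algorithm performing $\bigo(n^{4g})$ operations. Very recently Wang~\cite{Wang} gave a faster one, taking this bound as the best previously published. As far as we know, it has remained open whether the exponent of $n$ can be made independent of $g$.

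We show that the exponent can be one. Commutator length can be computed in $(2g)^{\bigo(g)}n$ time, and any quadratic equation with $k\geq 2$ variables can be decided in $k^{\bigo(k)}n$ time. The same algorithm handles two rearrangement distances which become NP-hard once letters may repeat: the block interchange distance~\cite{Christie,Heuer} and the double-cut-and-join distance~\cite{Yancopoulos,Shao}.

Our approach resembles the algorithm of Gawrychowski and Uzna\'nski~\cite{GU} for order-preserving pattern matching with $k$ mismatches. They observe that $k$ mismatches disturb the predecessor relation in only $\bigo(k)$ places, so a local signature can be used to filter the candidate alignments. For an alignment that survives, the positions fall into $\bigo(k)$ maximal paths. An optimal solution uses each path entirely or not at all, so the paths can be contracted to weighted elements. We too filter alignments and work with maximal paths. In their problem, however, one alignment fixes the correspondence between all positions. Here every path has its own alignment, with up to $n$ possibilities for each, and the main task is to bring this number down to $k^{\bigo(1)}$.

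The closest earlier result is due to Bulteau and Komusiewicz~\cite{BK}, who decide in $k^{21k^2}n^{\bigo(1)}$ time whether two strings have a common partition into $k$ blocks. We share with them the strategy of discovering blocks one scale at a time and treating periodic blocks separately. Their result does not apply to our problem, because the number of blocks determines the genus only up to a constant factor, and because our letters may be inverted or paired within one word. Recursing after a cancellation is also the scheme of~\cite{BFI}. The two exchange arguments below are combinatorial forms of classical operations, the diamond move in a cancellation diagram and the Dehn twist. Our way of separating periodic from aperiodic windows is familiar from string synchronizing sets~\cite{KK}.

\section{Overview of the algorithm}

We work with a system of cyclic words and look for a gluing with small \emph{excess}, which is the number of edges minus the number of vertices of the glued surface. In Lemma~\ref{lemma:fold} we show that two neighbouring sides which cancel can always be glued to each other. Thus, once we commit to one pair of sides, we can take the whole maximal common path through this pair. In Lemma~\ref{lemma:segments} we show that a gluing with excess $\bigo(k)$ splits the words into $\bigo(k)$ segments which are glued in pairs, and that every correctly guessed alignment of two segments decreases a potential, initially $\bigo(k)$.

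It remains to guess an alignment. For this we define a signature which records the period of every window of length $3\lambda$. In Lemma~\ref{lemma:scale} we choose $\lambda$ so that the signature has a simple structure, while some segment is still long and has period larger than $\lambda/2$. If the period of a long segment exceeds $\lambda$, then the signature leaves only $\bigo(k^2)$ candidates, as shown in Lemma~\ref{lemma:aperiodic}.

Otherwise all long segments lie inside periodic runs, where they can be aligned in many ways. We contract every run to a node weighted by its length, and every pair of long segments to an edge. In Lemma~\ref{lemma:twist} we move length around the cycles of this graph, without changing the surface, until the weights of the nodes nearly determine the lengths of the segments. Lemma~\ref{lemma:periodic} then aligns $\ell$ pairs of segments at once using $k^{\bigo(\ell)}$ candidates. Together these lemmas give a search tree of size $k^{\bigo(k)}$.

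Minimizing the excess is enough for commutator length and for the two distances. For a general equation the number of components of the surface and their orientability also matter. In Section~\ref{section:equations} we check that the same search takes care of them.

\section{Preliminaries}

Let $\Sigma$ be a set of \emph{labels} with an involution $a\mapsto a^*$, which may have fixed points. A \emph{letter} is $a^{+1}$ or $a^{-1}$ for $a\in\Sigma$. For a word $W$, we obtain $W^*$ by applying the involution to all labels, and $W^{-1}$ by reversing $W$ and negating the exponents. A \emph{system} $\sys$ consists of $m$ nonempty cyclic words of total length $n$. We draw each word as a polygon with one \emph{side} per letter. A side carries a label and an arrow, which points forward if the exponent is $+1$ and backward otherwise. Its two \emph{ends} are the tail and the head of the arrow. The ends of consecutive sides meet at a \emph{corner}.

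Two distinct sides are \emph{compatible} if their labels are $a$ and $a^*$. A \emph{partial gluing} is a set of disjoint pairs of compatible sides, and a \emph{gluing} is a partial gluing which covers all sides. Identifying the paired sides of a gluing $\pi$ according to the arrows produces a closed, possibly disconnected, surface. The sides and the corners become the edges and the vertices of a multigraph $G(\pi)$, whose components correspond to the components of the surface.

The vertices can be read off the \emph{link graph}. Its nodes are the ends of the sides. Two ends are joined if they form a corner, and for every pair in $\pi$ we join the two tails and the two heads. The link graph is a disjoint union of cycles, one for each vertex of $G(\pi)$. If there are $v(\pi)$ of them, the \emph{excess} of $\pi$ is $\exc(\pi)=n/2-v(\pi)$.

To a word $w$ in a free group we associate the system with one cyclic word in which every generator $x$ becomes $x^{+1}$ and every $x^{-1}$ becomes $(x^*)^{-1}$, where $x^*$ is a new label. Its gluings are the pairings of the letters of $w$ with their inverses.

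\begin{proposition}[\cite{Bardakov}, see also~\cite{BFI}]
\label{prop:cl}
If $w$ is a nontrivial element of the commutator subgroup, then $\cl(w)=(\min_\pi\exc(\pi)+1)/2$.
\end{proposition}

For a partial gluing $F$, the \emph{residual system} $\sys/F$ consists of the sides not covered by $F$. Two of their ends form a corner if they are connected in the link graph by a path which uses only corners and pairs from $F$. This arranges the remaining sides into cyclic words. The gluings $\pi\supseteq F$ of $\sys$ correspond to the gluings $\pi\setminus F$ of $\sys/F$. The graph of the latter is $G(\pi)-F$, obtained by deleting the edges of $F$ and then the isolated vertices.

A \emph{fold} is a pair of compatible sides whose tails, or whose heads, form a corner. A system without folds is \emph{reduced}. Gluing a fold just cancels two neighbouring letters, so we can extend $F$ by gluing folds until $\sys/F$ is reduced in $\bigo(n)$ time.

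The \emph{rank} of a connected multigraph is the number of its edges minus the number of its vertices plus one. The \emph{potential} $\Psi(G)$ of a multigraph $G$ is the sum of $\max(0,2r-1)$ over the ranks $r$ of its components. Deleting an edge never increases the potential, and deleting a vertex of degree at most one does not change it. Since $G(\pi)$ has at most $m$ components, $\Psi(G(\pi))\leq 2(\exc(\pi)+m)$.

By \emph{the period} of a word we mean its smallest period, which is at most its length. The words $W$, $W^*$ and $W^{-1}$ have the same period. The periodicity lemma~\cite{FineWilf} states that a word of length at least $p+q$ with periods $p$ and $q$ also has period $\gcd(p,q)$. We use the word RAM model and assume that labels are integers bounded by $\bigo(n)$. Periods of all prefixes and occurrences of a pattern can be found in linear time~\cite{KMP}. After linear preprocessing, the longest common prefix or suffix of two fragments can be found in constant time~\cite{LCA,SuffixArray}.

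\section{The algorithm}
\label{section:algorithm}

We begin with the exchange argument which allows us to take maximal common paths in their entirety.

\begin{lemma}
\label{lemma:fold}
Let $\pi\supseteq F$ be a gluing, let $\{s,t\}$ be a fold of $\sys/F$, and let $F'=F\cup\{\{s,t\}\}$. There is a gluing $\pi'\supseteq F'$ with $\exc(\pi')\leq\exc(\pi)$ and $\Psi(G(\pi')-F')\leq\Psi(G(\pi)-F)$.
\end{lemma}

\begin{proof}
If $\{s,t\}\in\pi$ we take $\pi'=\pi$. Otherwise $\pi$ contains pairs $\{s,s'\}$ and $\{t,t'\}$. The sides $s'$ and $t'$ are compatible, and we obtain $\pi'$ by replacing these two pairs with $\{s,t\}$ and $\{s',t'\}$.

By symmetry assume that the tails of $s$ and $t$ form a corner of $\sys/F$. We update the link graph in two switches, first at the four tails and then at the four heads. The tails of $s',s,t,t'$ lie on one cycle in this order, so the first switch splits this cycle in two. The second switch decreases the number of cycles by at most one. Hence $v(\pi')\geq v(\pi)$. Moreover, if the heads of $s$ and $s'$ end up on different cycles, then the second switch was also a split, and $v(\pi')=v(\pi)+2$.

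Only one component of $G(\pi)-F$ is affected. Let $r$ be its rank. The sides $s$ and $t$ belong to the same word of $\sys/F$, and $s'$ is now glued to $t'$, so this component turns into at most two. If it stays connected, its rank does not increase. If it does not, the two new edges lie in different components and so have different heads. Then two vertices were gained, and the two new ranks sum to $r-1$. In both cases $\Psi(G(\pi')-F)\leq\Psi(G(\pi)-F)$, and deleting one more edge does not increase the potential.
\qed
\end{proof}

From now until Theorem~\ref{theorem:main} we consider a single nonempty reduced system. We fix one corner in each word and read the word as a linear one, starting at this corner.

Let $\pi$ be a gluing. A vertex of degree one would be a fold, so all degrees in $G(\pi)$ are at least two. We \emph{mark} the vertices which have degree at least three or contain a fixed corner. Cutting the words at all corners of the marked vertices splits them into \emph{segments}. At an unmarked vertex two consecutive sides are glued to two consecutive sides. Therefore the segments come in pairs: a segment spelling $P$ is glued, letter by letter, to a segment spelling either $P^*$ or $(P^*)^{-1}$. We call this choice the \emph{direction} of the pair.

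The \emph{template} of $\pi$ records the order of the segments in every word, their pairing and the directions, but not the lengths. It determines $G(\pi)$ up to subdividing edges, and hence determines the excess and the potential. We say that $F\subseteq\pi$ is an \emph{$\ell$-hit} of $\pi$ if it consists of $\ell\geq 1$ pairs of sides taken from $\ell$ different pairs of segments.

\begin{lemma}
\label{lemma:segments}
A gluing $\pi$ of a reduced system has at most $9\Psi(G(\pi))$ segments. If $F$ is an $\ell$-hit of $\pi$, then $\Psi(G(\pi)-F)\leq\Psi(G(\pi))-\ell/9$.
\end{lemma}

\begin{proof}
In a multigraph with minimum degree at least two, call a \emph{band} either a component which is a cycle, or a maximal (possibly closed) path whose inner vertices have degree two. A component of rank one is a single band, and a component of rank $r\geq 2$ has at most $3(r-1)$ bands. Hence $G(\pi)$ has at most $\frac32\Psi(G(\pi))$ bands. The sides glued along a band come from at most two words, so at most two of its inner vertices are marked. Thus every band consists of at most three pairs of segments. This proves the first claim, and also shows that $F$ meets at least $\ell/3$ bands.

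It remains to show that deleting a set of edges which meets $b$ bands decreases the potential by at least $b/3$. We use induction on $b$. Delete one of these edges and then repeatedly delete vertices of degree at most one. The edge either lies on a cycle, or is a bridge with a cycle on each side. In both cases the potential drops by at least one.

The band of the edge disappears. If it had two different endpoints, then at each of them at most two other bands merge. If it was closed at a vertex of degree three, then the other band at this vertex disappears too, and at most two bands merge at its far end. In the remaining cases there is at most one merge. So the surviving edges of our set meet at least $b-3$ bands of the new multigraph.
\qed
\end{proof}

Our goal is now to produce a short list of partial gluings which contains a hit. Let $K$ be an upper bound on the number of segments. In particular we can assume that there are at most $K$ words.

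For an integer $\lambda$, a \emph{window} is a fragment of length $3\lambda$. It is \emph{periodic} if its period is at most $\lambda$, and \emph{aperiodic} otherwise. The \emph{signature} of a word lists, from left to right, the period of every periodic window and a $0$ for every aperiodic one. Up to reversal, two glued segments have the same signature.

A \emph{run} is a maximal fragment of length at least $3\lambda$ with period at most $\lambda$. By the periodicity lemma, two different runs overlap in fewer than $2\lambda$ letters, and a periodic window lies in a unique run and has the same period as this run. Hence the runs correspond to the maximal nonzero stretches of the signatures. A fragment is \emph{long} if its length is at least $4\lambda$, and \emph{short} otherwise.

\begin{lemma}
\label{lemma:scale}
Suppose that the total length of the words is $n\geq 4K$. In $\bigo(Kn)$ time we can find $\lambda$, together with all runs and the signatures, such that:
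\begin{enumerate}
\item there are $\bigo(K)$ runs, $\bigo(K)$ aperiodic windows start at multiples of $\lambda$, and every word of length $3\lambda$ with period larger than $\lambda$ has $\bigo(K)$ occurrences,
\item every gluing with at most $K$ segments has a long segment with period larger than $\lambda/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the smallest power of two such that the words can be split into at most $8K$ fragments with periods at most $\lambda$.

An aperiodic window must cross a boundary between these fragments, so it starts at one of the $3\lambda-1$ positions preceding a boundary. Among positions which are pairwise at least $\lambda$ apart, at most three are of this kind for each boundary. This applies to the multiples of $\lambda$, and to the occurrences of a word with period larger than $\lambda$. It also applies to the positions just before the runs. Indeed, different runs start more than $\lambda$ apart, and the window just before a run is aperiodic unless the run begins a word. This proves the first property.

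If $\lambda=1$, the second property follows from $n\geq 4K$. If $\lambda\geq 2$ and it fails, then every segment has period at most $\lambda/2$ or is short. A short segment can be split into at most eight fragments of length at most $\lambda/2$. This contradicts the minimality of $\lambda$.

To test a value of $\lambda$ we greedily cut off the longest prefix with period at most $\lambda$, stopping after $8K+1$ fragments. To find this prefix we compute the periods of the prefixes of length up to $2\lambda$. If the last of them is at most $\lambda$, we extend it with one longest common prefix query. A test takes $\bigo(K\lambda)$ time, so trying $\lambda=1,2,4,\ldots$ takes $\bigo(Kn)$ time. Finally, every run contains a fragment of length $2\lambda$ starting at a multiple of $\lambda$. We compute the periods of all such fragments and extend those which are at most $\lambda$ in both directions. This gives the runs, and hence the signatures, in $\bigo(n)$ time.
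\qed
\end{proof}

We keep this value of $\lambda$ and distinguish two cases. In the first one, filtering with the signature is enough.

\begin{lemma}
\label{lemma:aperiodic}
In $K^{\bigo(1)}n$ time we can list $\bigo(K^2)$ pairs of sides such that every gluing which has a long segment with period larger than $\lambda$ contains one of them.
\end{lemma}

\begin{proof}
Let $P$ be such a segment. Consecutive periodic windows belong to the same run, so $P$ contains an aperiodic window.

Suppose that $P$ also contains a periodic window. Then it contains two consecutive windows of which exactly one is periodic. That one is the first or the last window of its run. The partner of $P$ has the same signature up to reversal, so the window glued to it is also the first or the last one in its run. There are $\bigo(K)$ such windows. For every two of them we list the first side of one together with the first side of the other, and also together with the last side of the other.

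Now suppose that all windows of $P$ are aperiodic. As $P$ is long, one of them, say $W$, starts at a multiple of $\lambda$. It is glued to an occurrence of $W^*$ or of $(W^*)^{-1}$. By Lemma~\ref{lemma:scale} there are $\bigo(K)$ choices for $W$, and $\bigo(K)$ occurrences for each of them. We find them by pattern matching, and list the first side of $W$ with the corresponding side of the occurrence.
\qed
\end{proof}

In the second case every long segment has period at most $\lambda$, and so lies in a unique run. Now a gluing is not determined by its template, even approximately.

\begin{example}
The word $a^Nba^Nca^{-N}b^{-1}a^{-N}c^{-1}$ contains two positive and two negative powers of $a$. For any $0<j<N$, split the first power into parts of lengths $j$ and $N-j$, and the second into parts of lengths $N-j$ and $j$. Do the same with the two negative powers, and pair the parts of equal length so that each positive power is glued to both negative ones. This gives $N-1$ gluings with the same template. We only need to find one of them, and we can choose it so that $j$ is small.
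\end{example}

For a gluing $\pi$ and $p\leq\lambda$ we define a multigraph $H_p(\pi)$. It has one edge for every pair of long segments with period $p$. This edge joins the runs which contain the two segments, and is a loop if they coincide. The nodes are the runs incident to some edge. A multigraph is \emph{thin} if each of its components is a tree or has exactly one cycle, whose length is odd. Here a loop is a cycle of length one, and two parallel edges form a cycle of length two.

\begin{lemma}
\label{lemma:twist}
Suppose that all long segments of $\pi$ have periods at most $\lambda$, and that $H_p(\pi)$ has an edge. Then there is a gluing $\pi'$ with the same template and the same two properties, such that $H_p(\pi')$ is thin.
\end{lemma}

\begin{proof}
Suppose that $H_p(\pi)$ is not thin. Then it contains an even cycle, or two edge-disjoint odd cycles which either share exactly one node or are disjoint and joined by a path. Walk around the even cycle, or around both odd cycles and along the path in both directions, and assign $+1$ and $-1$ alternately to the steps. Let $x_e$ be the total assigned to an edge $e$. Then $|x_e|\leq 2$, some $x_e$ is positive and some is negative. At every node the values of the incident edges sum to zero, where loops count twice.

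We add $x_ep$ to the lengths of both segments of every edge $e$, and keep all other lengths and the order of the segments. All changed lengths remain at least $4\lambda-2p\geq p$. We claim that paired segments still match.

Consider a run, and the stretch from the beginning of its first long segment to the end of its last one. Every other segment in this stretch lies in the run, so it is short or is another long segment of this run. In particular, the stretches of different runs are disjoint. The changes within a stretch sum to zero. Hence only the cuts strictly inside the stretch move, they move by multiples of $p$, and they stay inside it. So every short segment spells the same word as before. A long segment begins with the same $p$ letters, ends with the same $p$ letters and still has period $p$. Its partner changes in the same way and by the same amount. Thus the two still match, in either direction, and we obtain a gluing with the same template.

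We repeat this with the same values $x_e$ until some pair with $x_e<0$ becomes short. The pairs with $x_e>0$ remain long, and no short segment becomes long. So $H_p$ loses at least one of its edges, but not all of them. After finitely many such rounds it is thin.
\qed
\end{proof}

\begin{lemma}
\label{lemma:periodic}
For every $1\leq\ell\leq K$ we can list, in $K^{\bigo(\ell)}n$ time, $K^{\bigo(\ell)}$ partial gluings of size $\ell$ with the following property. Let $\pi$ be a gluing with at most $K$ segments whose long segments have periods at most $\lambda$. If for some $p\in(\lambda/2,\lambda]$ the multigraph $H_p(\pi)$ is thin and has $\ell$ edges, then the list contains an $\ell$-hit of $\pi$.
\end{lemma}

\begin{proof}
For each of the $\ell$ edges we guess its direction, the runs containing its two segments, and the rank of each segment among the long segments of its run. There are $K^{\bigo(\ell)}$ possibilities, and we discard those which do not describe a thin multigraph. Consider the correct guess.

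Let $y_e$ be the length of the segments of an edge $e$. For a node $\rho$, let $\sigma_\rho$ be the sum of $y_e$ over the incident edges, with loops counted twice. A letter of $\rho$ which is not in a long segment of $\rho$ belongs either to a short segment or to a long segment of another run. Any such segment covers fewer than $4\lambda$ letters of $\rho$. Therefore $0\leq|\rho|-\sigma_\rho\leq 4K\lambda$.

Since the multigraph is thin, the sums $\sigma_\rho$ determine the lengths. If $e$ is a bridge, one of its sides is a tree, and $y_e$ is the alternating sum of $\sigma_\rho$ over this tree. If $e$ lies on the odd cycle, then $2y_e$ is a signed sum of $\sigma_\rho$ over the component. In both cases $y_e$ is a known combination of at most $K$ sums, with coefficients of absolute value at most one. Replacing every $\sigma_\rho$ by $|\rho|$ gives $y_e$ up to an error of $4K^2\lambda$. Adding up the lengths of the preceding long segments of the run, we obtain both endpoints of each of the $2\ell$ segments up to an error of $\bigo(K^3\lambda)$.

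Now fix an edge. Its first segment contains a window $W$ which starts at a multiple of $\lambda$, less than $\lambda$ letters from the beginning of the segment. There are $\bigo(K^3)$ choices for $W$. The window glued to $W$ is an occurrence of $W^*$ or $(W^*)^{-1}$ within distance $\bigo(K^3\lambda)$ of a known position. This word has period $p>\lambda/2$, so its occurrences are more than $\lambda/2$ apart, and only $\bigo(K^3)$ of them are in range. Hence we have $\bigo(K^6)$ candidate pairs of sides for the edge, and one of them belongs to its pair of segments. We list all ways of choosing one candidate for each edge which form a partial gluing.
\qed
\end{proof}

\begin{theorem}
\label{theorem:main}
Given a system of $m$ words of total length $n$ and an integer $k\geq 2$, we can compute in $k^{\bigo(k)}n$ time a list of gluings with the following property. For every gluing $\pi$ with $\exc(\pi)+m\leq k$, the list contains a gluing with excess at most $\exc(\pi)$.
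\end{theorem}

\begin{proof}
Let $K=18k$. We use a recursive procedure which receives a partial gluing $F$ and an integer budget $b\geq 0$. Initially $F=\emptyset$ and $b=2k$.

The procedure first extends $F$ by gluing folds until $\sys/F$ is reduced. If $\sys/F$ is empty, it outputs $F$, and if $\sys/F$ has more than $K$ words, it stops. Otherwise it lists partial gluings of $\sys/F$. If this system has fewer than $4K$ sides, it lists all compatible pairs. If not, it applies Lemma~\ref{lemma:scale} and takes the lists from Lemmas~\ref{lemma:aperiodic} and~\ref{lemma:periodic}, the latter for all $\ell\leq\min(K,9b)$. For every listed partial gluing $F'$ of size $\ell\leq 9b$ it recurses on $F\cup F'$ with budget $b-\lceil\ell/9\rceil$.

Fix $\pi$ with $\exc(\pi)+m\leq k$. We say that a call is \emph{good} if some gluing $\pi'\supseteq F$ satisfies
$$\exc(\pi')\leq\exc(\pi)\qquad\text{and}\qquad\Psi(G(\pi')-F)\leq b.$$
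The initial call is good, and by Lemma~\ref{lemma:fold} gluing folds keeps a call good. If the residual system is then empty, we output $\pi'$ itself.

Otherwise, by Lemma~\ref{lemma:segments}, the gluing $\pi'\setminus F$ of $\sys/F$ has at most $9b\leq K$ segments. If there are fewer than $4K$ sides, or if some long segment has period larger than $\lambda$, then the list contains a $1$-hit. In the remaining case Lemma~\ref{lemma:scale} gives a long segment with period $p\in(\lambda/2,\lambda]$. By Lemma~\ref{lemma:twist} we may assume that $H_p$ is thin and has an edge, because gluings of $\sys/F$ with the same template give the same excess and the same potential. Then the list contains an $\ell$-hit by Lemma~\ref{lemma:periodic}. Potentials are nonnegative integers, so by Lemma~\ref{lemma:segments} the corresponding recursive call is made and is good. Hence some good call produces an output.

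For a constant $c$, a call makes at most $K^{cj}$ recursive calls in which the budget drops by exactly $j\geq 1$, and spends at most $K^{cj}n$ time on preparing them. By induction on $b$, a call with budget $b$ takes $K^{\bigo(b+1)}n$ time in total.
\qed
\end{proof}

\begin{corollary}
\label{cor:cl}
The commutator length $g\geq 1$ of a word of length $n$ can be computed in $(2g)^{\bigo(g)}n$ time.
\end{corollary}

\begin{proof}
We check that the word is nontrivial and that every generator occurs as often as its inverse. Then we apply Theorem~\ref{theorem:main} with $k=2,4,6,\ldots$ until the list contains a gluing with excess less than $k$. The smallest excess on this list is the minimum over all gluings. By Proposition~\ref{prop:cl} it equals $2g-1$, and we stop at $k=2g$.
\qed
\end{proof}

The same search computes rearrangement distances. Take two genomes with the same multiset of genes, consisting of $m$ circular chromosomes in total. Give a gene the label $a$ in the first genome and a new label $a^*$ in the second, with the exponent recording its orientation. A gluing is then a bijection between the copies of each gene. Under this bijection the double-cut-and-join distance is the number of genes minus the number of cycles in the link graph~\cite{Yancopoulos,Bergeron}, which is the excess. With duplicated genes, the distance is the minimum over all bijections~\cite{Shao}.

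Similarly, take two strings with the same multiset of letters and close each of them into a cycle with a new sentinel letter. By Christie's formula~\cite{Christie}, the smallest number of block interchanges transforming one string into the other is half of the minimum excess.

\begin{corollary}
For inputs of length $n$ with arbitrarily repeated letters, the block interchange distance $d\geq 1$ can be computed in $(2d)^{\bigo(d)}n$ time. The double-cut-and-join distance $d$ between genomes with $m$ circular chromosomes in total can be computed in $(d+m)^{\bigo(d+m)}n$ time.
\end{corollary}

\section{Allowing arbitrary quadratic equations}
\label{section:equations}

Consider an equation of length $n$ with $k$ variables, each occurring at most twice. If some variable occurs once, there is always a solution. Otherwise, by the classification of surfaces, the equation is equivalent to one of the standard forms
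$$\prod_{i=1}^{g}[x_i,y_i]\prod_{j=1}^{m}z_j^{-1}C_jz_j=1\qquad\text{or}\qquad\prod_{i=1}^{g}x_i^2\prod_{j=1}^{m}z_j^{-1}C_jz_j=1,$$
where $g\geq 1$ in the second one~\cite{ComerfordEdmunds,Olshanskii}. To obtain the standard form, we write the equation around a polygon and glue the two sides of every variable. The coefficients $C_j$ are the boundary words of the resulting surface. Hence their total length is at most $n$, both $g$ and $m$ are $\bigo(k)$, and the transformation takes $k^{\bigo(1)}n$ time. We reduce the coefficients cyclically and drop the trivial ones.

For the first form we encode $C_1,\ldots,C_m$ as a system in the same way as for commutator length. For the second form the labels are the generators and $a^*=a$, so a letter may also be glued to an equal letter. The surface of a gluing $\pi$ has Euler characteristic $\chi(\pi)=m-\exc(\pi)$. If it has $c(\pi)$ components, its \emph{Euler genus} is $\eg(\pi)=2c(\pi)-\chi(\pi)$. We put $\crs(\pi)=\eg(\pi)+1$ if all components are orientable, and $\crs(\pi)=\eg(\pi)$ otherwise. The following criterion is classical~\cite{Culler,Olshanskii}, and we recall the argument in our notation.

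\begin{proposition}
\label{prop:equations}
An equation of the first form has a solution iff some gluing satisfies $\eg(\pi)\leq 2g$. An equation of the second form has a solution iff some gluing satisfies $\crs(\pi)\leq g$.
\end{proposition}

\begin{proof}
Let $M$ be the connected surface with $m$ boundary circles and $g$ handles or $g$ crosscaps, respectively. A solution is the same as a map from $M$ to a wedge of circles under which the boundary spells the words $C_j$, with coherent orientations in the first case.

Given such a map, make it transverse to the midpoints of the circles. The arcs in their preimage pair up the letters and define a gluing $\pi$. A neighbourhood of these arcs and of the boundary is the surface of $\pi$ with some discs removed. Hence $M$, with its boundary capped, arises from the components of this surface by taking connected sums and adding handles or crosscaps. This gives the required inequality, since a nonorientable surface cannot be obtained from orientable ones without increasing the Euler genus.

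Conversely, after removing a disc from every polygon, the surface of $\pi$ retracts onto $G(\pi)$, which the labels map to the wedge. We join the components by tubes and add the missing handles or crosscaps, mapping all of them to the base point.
\qed
\end{proof}

The proof of Theorem~\ref{theorem:main} modifies a gluing in only two places, so it is enough to check that neither of them makes the surface worse.

\begin{lemma}
\label{lemma:genus}
The modification in Lemma~\ref{lemma:fold}, and the modification in Lemma~\ref{lemma:twist} applied to a residual system $\sys/F$, increase neither $\eg$ nor $\crs$.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:twist} keeps the template. Together with $F$, the template determines the excess. It also determines which words of $\sys/F$ are glued to each other and in which directions, and hence the components and their orientability. So $\eg$ and $\crs$ do not change.

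Now let $\pi'\neq\pi$ be as in the proof of Lemma~\ref{lemma:fold}. The sides $s$ and $t$ are connected through the polygons and the pairs of $F$, and $s'$ is glued to $t'$. Therefore $c(\pi')\leq c(\pi)+1$. If equality holds, then $s$ and $s'$ lie in different components, and we have seen that $v(\pi')=v(\pi)+2$. In any case $v(\pi')\geq v(\pi)$. It follows that $\eg(\pi')\leq\eg(\pi)$.

For $\crs$ it remains to show that $\eg(\pi')<\eg(\pi)$ when the surface of $\pi'$ is orientable and that of $\pi$ is not. Orient the polygons coherently for $\pi'$. Give a side the sign $+$ if its arrow agrees with the orientation of its polygon, and $-$ otherwise. Sides glued by $\pi'$ have opposite signs. If $s$ and $s'$ had opposite signs, then so would $t$ and $t'$, and the surface of $\pi$ would be orientable. So $s$ and $s'$ have the same sign. They also lie in the same component of $\pi'$, as otherwise we could reverse the orientation of one component. Hence $c(\pi')\leq c(\pi)$.

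Call an end an \emph{exit} if the oriented boundary of its polygon leaves the side there, and an \emph{entry} otherwise. Every edge in the link graph of $\pi'$ joins an exit to an entry. Let us undo the second switch. Removing its two edges leaves two paths, each of which joins an exit to an entry. We then join the heads of $s$ and $s'$, which are both exits or both entries, and so belong to different paths. Thus the two paths become a single cycle, and the number of cycles does not increase. After this step there are exactly $v(\pi)+1$ cycles, because the first switch was a split. So $v(\pi')\geq v(\pi)+1$, and $\eg(\pi')<\eg(\pi)$.
\qed
\end{proof}

\begin{theorem}
\label{theorem:equations}
Solvability of a quadratic equation of length $n$ with $k\geq 2$ variables over a free group can be decided in $k^{\bigo(k)}n$ time.
\end{theorem}

\begin{proof}
We pass to the standard form, which has a solution if $m=0$. Otherwise, any gluing $\pi$ as in Proposition~\ref{prop:equations} satisfies
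$$\exc(\pi)+m=2m-2c(\pi)+\eg(\pi)\leq 2m+2g=\bigo(k).$$
We apply Theorem~\ref{theorem:main} with parameter $2m+2g$. By Lemma~\ref{lemma:genus} we may add the conditions $\eg(\pi')\leq\eg(\pi)$ and $\crs(\pi')\leq\crs(\pi)$ to the definition of a good call. Hence, if the equation has a solution, some listed gluing satisfies the criterion of Proposition~\ref{prop:equations}. Conversely, any such gluing certifies that a solution exists. Both $\eg$ and $\crs$ of a gluing can be computed in $\bigo(n)$ time.
\qed
\end{proof}

\section{Conclusions}

We have shown that quadratic equations with $k$ variables can be decided in $k^{\bigo(k)}n$ time. The dependence on $n$ is optimal, and by NP-completeness the dependence on $k$ cannot be polynomial unless $\mathrm{P}=\mathrm{NP}$. We do not know whether $2^{\bigo(k)}n^{\bigo(1)}$ time is possible, or whether commutator length has a polynomial kernel. It would also be interesting to obtain a $k^{\bigo(k)}n^{\bigo(1)}$ time algorithm for minimum common string partition. Our method does not give this directly, because the exchange in Lemma~\ref{lemma:fold} never increases the excess but may increase the number of blocks.

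\end{document}
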